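\documentclass[aps,prd,nofootinbib]{revtex4}
\usepackage{bm,amsmath,amssymb,amsfonts}
\begin{document}

\title{Charged and rotating toroidal black holes with arbitrary winding and with baryon charge\\ in the Einstein $SU(N)$-Skyrme model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we prove that the Einstein-Maxwell $SU(N)$-Skyrme model in $D=4$ dimensions with $\Lambda<0$ has a regular toroidal black hole for every homogeneous pionic boundary field on every flat torus. The couplings, the temperature, the electric potential, the magnetic charge and the subluminal angular velocity vector are all arbitrary. The known exact solution belongs to this family, and for given winding numbers it covers at most one rotation speed. Our black holes are obtained as global minima of the Gibbs free energy, and in general they have a radial pion profile. We show that the exact solution is the minimum at high temperature. Under an explicit condition on the couplings and the flavor number, it is replaced at low temperature by a black hole with the same boundary data and non-zero baryon charge. We also give a closed-form solution that persists for massive pions.
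\end{abstract}

\maketitle

\section{Introduction}

A black hole is called hairy when its mass, angular momentum and electromagnetic charges do not suffice to describe it, contrary to the no-hair conjecture \cite{RW}. The Skyrme model \cite{Skyrme}, a low-energy description of QCD in which baryons are topological solitons \cite{Witten}, supplied the earliest examples \cite{LM}, \cite{DHS}. Anti-de Sitter (AdS) and spinning versions were later found numerically \cite{SS}, \cite{HPRS}, and static solutions with a hedgehog profile were studied analytically in Ref. \cite{Gunara}.

Several exact solutions are also known. The spherical black hole of Canfora and Maeda \cite{CM} has been extended to $N$ flavors \cite{Robust}, and for $\Lambda=0$ it has recently been shown to be unstable \cite{RB}. Bumpy horizons have been obtained in the non-linear sigma model (NLSM) \cite{Bumpy}. In the gauged model, solutions whose baryon charge comes from the Callan-Witten term can be generated from Einstein-scalar-Maxwell seeds \cite{CNO}.

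A negative cosmological constant allows toroidal horizons \cite{Lemos}, which are the relevant ones for holography on a flat boundary. Exact toroidal black holes with pionic hair were constructed in Refs. \cite{T1}-\cite{T4}. The most general one is the charged and rotating solution of Henr\'iquez-Baez, Lagos, Rodr\'iguez and Vera \cite{HLRV}. That work leaves three questions open. First, its pionic field is single-valued only for a discrete set of angular velocities, so the black hole cannot be spun up at fixed winding numbers. Second, the solution carries no baryon charge. Third, its global stability was examined for vanishing Skyrme coupling and electric charge, and only against the hairless black hole, which has different boundary data.

In this paper, we address the three questions. In Theorem 1 we prove that a regular black hole exists for all homogeneous boundary data and all thermodynamic parameters, with no smallness assumption, and that it minimizes the free energy within our Ansatz. In Theorem 2 we compare it with the solution of Ref. \cite{HLRV}. For instance, take the case whose stability was studied there, and let $a_N=N(N^2-1)/6$. Within the embedded $SU(2)$ sector, the exact solution dominates at every temperature if $\kappa Ka_N\geq18$. If $\kappa Ka_N<128/9$, a black hole with baryon charge dominates at low temperature. To our knowledge, toroidal black holes with baryon charge were not known in this model.

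Our starting point is the standard one of solving the Hamiltonian constraint inside the mass or the Euclidean action \cite{WY}, \cite{HS}. This was used in Ref. \cite{RB} to exhibit the instability of the spherical solution. The new step is to show that, for toroidal AdS boundary conditions, the resulting functional attains its minimum, and that the minimum has a smooth non-degenerate horizon.

The paper is organized as follows. Sec. \ref{s2} fixes the conventions and reviews the exact solution. In Sec. \ref{s3} we derive the radial equations and the free energy, and identify the solutions in closed form. Sec. \ref{s4} contains the construction of the general solution, and Sec. \ref{s5} the analysis of global stability. We conclude in Sec. \ref{s6}.

\section{Preliminaries}\label{s2}

\subsection{The Einstein-Skyrme model}

We use the conventions of Ref. \cite{HLRV}. The action is
\begin{equation}
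I=\int d^4x\sqrt{-g}\left(\frac{R-2\Lambda-F_{\mu\nu}F^{\mu\nu}}{2\kappa}+\frac K4\mathrm{Tr}[L^\mu L_\mu]+\frac{K\lambda}{32}\mathrm{Tr}[G_{\mu\nu}G^{\mu\nu}]\right),\label{I}
\end{equation}
where $U\in SU(N)$, $L_\mu=U^{-1}\partial_\mu U$, $G_{\mu\nu}=[L_\mu,L_\nu]$, $\Lambda=-3/\ell^2$, $K>0$ and $\lambda\geq0$. The Skyrme equations and the baryon charge are
\begin{equation}
\nabla_\mu L^\mu+\frac\lambda4\nabla_\mu[L_\nu,G^{\mu\nu}]=0\ ,\qquad B=\frac1{24\pi^2}\int\mathrm{Tr}[L\wedge L\wedge L]\ .\label{Sk}
\end{equation}
For a black hole, the integral runs over a spatial slice of the exterior, and $B$ need not be an integer. On $\mathfrak{su}(N)$ we use the positive inner product
\begin{equation}
(a,b)=-\frac{\kappa K}4\mathrm{Tr}[ab]\ ,\qquad |a|^2=(a,a)\ .
\end{equation}

\subsection{$SU(N)$ Skyrme fields}

Let the torus be the quotient of the Euclidean plane by any lattice, and let $\mathcal A$ be its area. Let $H$ be a closed connected subgroup of $SU(N)$, possibly $SU(N)$ itself. We take
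\begin{equation}
U=e^{x^i\alpha_i}\,V(r)\,e^{x^i\beta_i}\ ,\qquad V(r)\in H\ ,\qquad[\alpha_1,\alpha_2]=[\beta_1,\beta_2]=0\ ,\label{U}
\end{equation}
where $i=1,2$ and the constant \textit{winding matrices} $\alpha_i,\beta_i$ lie in the Lie algebra of $H$. The field is single-valued provided that $e^{n^i\alpha_i}=e^{-n^i\beta_i}$ is a multiple of the identity for each lattice vector $n$, which we assume. Translations are compensated by flavor rotations, as in holographic Q-lattices \cite{DG}. Up to conjugation by $e^{x^i\beta_i}$, the components of $L$ are
\begin{equation}
l_r=V^{-1}V'\ ,\qquad l_i=V^{-1}\alpha_iV+\beta_i\ .
\end{equation}

An important choice of $H$ is the maximal embedding of $SU(2)$ \cite{BCC}. Its generators form the representation of spin $(N-1)/2$ and obey
\begin{equation}
[T_j,T_k]=\epsilon_{jkm}T_m\ ,\qquad\mathrm{Tr}[T_jT_k]=-\frac{a_N}2\delta_{jk}\ ,\qquad(T_j,T_k)=\nu\,\delta_{jk}\ ,\qquad\nu\equiv\frac{\kappa Ka_N}8\ .
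\end{equation}

\subsection{The exact toroidal black hole}

The solution of Ref. \cite{HLRV} is a boost, with parameter $\omega$, of a static black hole on the torus $0\leq\theta<\pi$, $0\leq\phi<2\pi$. It has
\begin{equation}
f=\frac{r^2}{\ell^2}-2\nu q^2-\frac mr+\frac{\lambda\nu q^4+4Q^2}{4r^2}\ ,\qquad U=e^{q\theta T_2}e^{\tilde q(\phi-\omega t/\ell)T_3}\ ,\qquad\tilde q=\frac q{\sqrt{1-\omega^2}}\ .\label{old}
\end{equation}
This field is periodic only if $q/2$ and $\tilde q$ are integers, and even integers when $N$ is even. Hence, for given non-zero winding numbers, Eq. \eqref{old} describes only the value $\omega^2=1-q^2/\tilde q^2$.

\subsection{Euclidean action}

The Gibbs free energy is $G=TI^{\rm E}$. As in Ref. \cite{HLRV}, $I^{\rm E}$ is the Euclidean version of Eq. \eqref{I} plus the boundary term
\begin{equation}
\frac1\kappa\int_{r=\rho}d^3x\sqrt h\left(-K_\rho+\frac2\ell-\ell\,h^{ab}(L_a,L_b)\right),\qquad\rho\to\infty\ .\label{bdy}
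\end{equation}
Here $h_{ab}$ is the induced metric, which is flat in our case, and $K_\rho$ is the trace of the extrinsic curvature.

\section{Rotating black holes with a radial profile}\label{s3}

\subsection{Adding rotation}

Let $y^i$ be Cartesian coordinates on the torus, and let $\Omega$ be any vector with $\omega\equiv\ell|\Omega|<1$. Following the idea of Refs. \cite{Stachel} and \cite{Lemos}, we define
\begin{equation}
x^i=y^i-\Omega^it\ ,\qquad\tau=\frac{t-\ell^2\,\Omega\cdot y}{\sqrt{1-\omega^2}}\ ,\qquad\gamma^\infty_{ij}=\delta_{ij}+\frac{\ell^2\Omega_i\Omega_j}{1-\omega^2}\ .\label{boost}
\end{equation}
The forms $d\tau$ and $dx^i$ are globally defined, and $-d\tau^2/\ell^2+\gamma_{ij}^\infty dx^idx^j=-dt^2/\ell^2+dy\cdot dy$. Our Ansatz consists of Eq. \eqref{U} together with
\begin{equation}
ds^2=-\sigma^2f\,d\tau^2+\frac{dr^2}f+r^2\gamma_{ij}dx^idx^j\ ,\qquad F=A'\,dr\wedge d\tau+P\sqrt{\det\gamma}\,dx^1\wedge dx^2\ .\label{g}
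\end{equation}
The functions $\sigma$, $f$, $A$ and $\gamma_{ij}$ depend on $r$, with $\det\gamma=\det\gamma^\infty$, and the constant $P$ is the magnetic charge parameter.

We collect the shape of the torus and the pion profile in one variable, $u=(\gamma,V)$. It moves on the product of a hyperbolic plane with $H$, with the complete metric
\begin{equation}
|u'|^2=\frac18\mathrm{tr}\left[(\gamma^{-1}\gamma')^2\right]+|l_r|^2\ .
\end{equation}
The boundary value is $u_\infty=(\gamma^\infty,V_\infty)$, with $V_\infty\in H$ arbitrary. We write $d(r)$ for the distance between $u(r)$ and $u_\infty$.

\subsection{The radial equations}

Define the non-negative quantities
\begin{gather}
e_2(u)=\gamma^{ij}(l_i,l_j)\ ,\qquad e_4(u)=\frac{\lambda\,|[l_1,l_2]|^2}{4\det\gamma}\ ,\qquad W(r,u)=e_2+\frac{e_4}{r^2}\ ,\\
\mathcal K=r|u'|^2+\frac\lambda{4r}\gamma^{ij}\big([l_r,l_i],[l_r,l_j]\big)\ .
\end{gather}
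Up to a constant factor and a total derivative, the Lagrangian in Eq. \eqref{I} reduces to
\begin{equation}
\sigma\left[\frac{3r^2}{\ell^2}-(rf)'-rf\mathcal K-W-\frac{P^2}{r^2}\right]+\frac{r^2A'^2}\sigma\ .
\end{equation}
The Maxwell equations give $A'=\sigma Q/r^2$. In terms of $Y=\sigma rf$, the variations of $f$, $\sigma$ and $u$ give
\begin{gather}
\sigma'=\sigma\mathcal K\ ,\qquad Y'=\sigma Z\ ,\qquad Z\equiv\frac{3r^2}{\ell^2}-W-\frac{Q^2+P^2}{r^2}\ ,\label{E1}\\
\Pi'=Y\frac{\partial\mathcal K}{\partial u}+\sigma\frac{\partial W}{\partial u}\ ,\qquad\Pi\equiv Y\frac{\partial\mathcal K}{\partial u'}\ .\label{E2}
\end{gather}

By a \textit{regular black hole} we mean a solution of Eqs. \eqref{E1} and \eqref{E2} with the following properties. It is smooth on $[r_+,\infty)$ and has $\sigma>0$. The function $f$ has a simple zero at $r_+>0$ and is positive beyond it. At infinity, $\sigma\to1$, $u\to u_\infty$ and $|u'|=\mathcal O(r^{-3})$.

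For such a solution, the fields are smooth at the future horizon in the ingoing coordinate $\tau+\int dr/(\sigma f)$. Moreover, Eq. \eqref{E1} implies
\begin{equation}
\sigma=1+\mathcal O(r^{-4})\ ,\qquad f=\frac{r^2}{\ell^2}-e_2^\infty-\frac mr+\mathcal O(r^{-2})\ ,\label{asym}
\end{equation}
where $m$ is a constant and $e_k^\infty=e_k(u_\infty)$. Thus the space-time is asymptotically locally AdS.

Let us check that a regular black hole solves all the field equations. The left-hand side of the Skyrme equations is $e^{-x^i\beta_i}S(r)e^{x^i\beta_i}$, with $S$ in the Lie algebra of $H$, so the variation of $V$ sets it to zero. The tensor $E_{\mu\nu}=R_{\mu\nu}-\frac12Rg_{\mu\nu}+\Lambda g_{\mu\nu}-\kappa T_{\mu\nu}$ is then conserved, and its components depend only on $r$. The variations of $\sigma$, $f$ and $\gamma$ set $E_{\tau\tau}$, $E_{rr}$ and the traceless part of $E_{ij}$ to zero. The components $E_{\tau r}$ and $E_{\tau i}$ vanish because the metric and $T_{\mu\nu}$ are invariant under $\tau\to-\tau$.

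For the remaining components, note that $R_{ri}=0$, since $x\to-x$ is an isometry. Hence $\sigma r^2E^r{}_i=-\kappa\sigma r^2fT_{ri}$. This quantity is constant by conservation and vanishes at $r_+$, so $E_{ri}=0$. The radial component of the conservation law now reduces to $g^{ij}E_{ij}=0$, which is the last equation.

\subsection{Thermodynamics}

The horizon is generated by $\xi=\partial_t+\Omega^i\partial_{y^i}=\sqrt{1-\omega^2}\,\partial_\tau$, so $\Omega$ is its angular velocity. The temperature and the electric potential are
\begin{equation}
T=\sqrt{1-\omega^2}\,T_0\ ,\qquad\Phi=\sqrt{1-\omega^2}\,\Phi_0\ ,\qquad T_0=\frac{Y'(r_+)}{4\pi r_+}\ ,\qquad\Phi_0=Q\int_{r_+}^\infty\frac{\sigma\,dr}{r^2}\ .\label{TPhi}
\end{equation}
For indices $a,b,c\in\{\tau,1,2\}$, the Ricci tensor of the metric in Eq. \eqref{g} satisfies
\begin{equation}
2\sigma r^2R^a{}_b=-\left(\sigma r^2f\,g^{ac}g_{cb}'\right)'\ .\label{Ric}
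\end{equation}
By the $\tau\tau$ Einstein equation, the on-shell Lagrangian in Eq. \eqref{I} equals $(R^\tau{}_\tau+2Q^2/r^4)/\kappa$. Also, $\sqrt{\det\gamma}\,d\tau\,d^2x=dt\,d^2y$. In units of $\mathcal A/(\kappa T)$, the bulk action and Eq. \eqref{bdy} therefore contribute, respectively,
\begin{equation*}
\left.\frac{r^2(\sigma^2f)'}{2\sigma}\right|_\rho-2\pi T_0r_+^2-2\Phi_0Q\ ,\qquad\left[-\frac{r^2(\sigma^2f)'}{2\sigma}-2\sigma rf+\sigma\sqrt f\left(\frac{2r^2}\ell-\ell e_2\right)\right]_\rho\ .
\end{equation*}
Adding them and using Eq. \eqref{asym}, we obtain
\begin{equation}
G=\frac{\mathcal A}\kappa\,\mathcal G\ ,\qquad\mathcal G=m-2\pi T_0r_+^2-2\Phi_0Q\ .\label{G}
\end{equation}
For the solution in Eq. \eqref{old}, this reproduces the free energy of Ref. \cite{HLRV}.

\subsection{Solutions in closed form}

By Eq. \eqref{E2}, the constant profile $u=u_\infty$ is a solution if and only if $u_\infty$ is a critical point of both $e_2$ and $e_4$. Equivalently, $(l_i,l_j)$ is proportional to $\gamma^\infty_{ij}$ and the two terms of the Skyrme equations vanish separately. In that case $\sigma=1$ and
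\begin{equation}
rf=m_0(r,Q)-m_0(r_+,Q)\ ,\qquad m_0(r,Q)\equiv\frac{r^3}{\ell^2}-e_2^\infty r+\frac{e_4^\infty+Q^2+P^2}r\ .\label{closed}
\end{equation}
The conditions in Eq. \eqref{TPhi} say that $(r_+,Q)$ is a critical point of
\begin{equation}
\mathcal G_0(r,Q)=m_0(r,Q)-2\pi T_0r^2-2\Phi_0Q\ .
\end{equation}
Explicitly, $r_+=r_*$ and $Q=\Phi_0r_*$, where
\begin{equation}
4\pi T_0=\frac{3r_*}{\ell^2}-\frac{e_2^\infty+\Phi_0^2}{r_*}-\frac{e_4^\infty+P^2}{r_*^3}\ .\label{rstar}
\end{equation}
The right-hand side increases with $r_*$. Hence there is exactly one such black hole for given $T$ and $\Phi$, and its free energy is $\mathcal G_*=\min\mathcal G_0$.

Besides Eq. \eqref{old}, this class contains a three-flavor solution built on the flat minimal torus in $\mathbb{CP}^2$ \cite{LOY}. Take coordinates with $\gamma^\infty_{ij}=\delta_{ij}$, and set $z=x^1+ix^2$ and $\Sigma=\mathrm{diag}(1,e^{2\pi i/3},e^{4\pi i/3})$. With indices modulo $3$, define
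\begin{equation}
v_n=\frac1{\sqrt3}\Sigma^ne^{\frac{ik}2(z\Sigma+\bar z\Sigma^\dagger)}(1,1,1)^{\rm T}\ ,\qquad M_{mn}=v_mv_n^\dagger\ ,\qquad U=2M_{00}-1\ .\label{hex}
\end{equation}
The $v_n$ are orthonormal, $U$ has the form in Eq. \eqref{U}, and it is periodic on a triangular lattice. From $\partial_zv_n=\frac{ik}2v_{n+1}$ and $\partial_{\bar z}v_n=\frac{ik}2v_{n-1}$ we find
\begin{gather*}
L_z=-ik(M_{10}+M_{02})\ ,\qquad L_{\bar z}=-ik(M_{01}+M_{20})\ ,\qquad\mathrm{Tr}[L_z^2]=0\ ,\\
2\partial_{\bar z}L_z=-2\partial_zL_{\bar z}=[L_z,L_{\bar z}]=k^2(M_{22}-M_{11})\ ,\qquad[L_z,[L_z,L_{\bar z}]]=k^2L_z\ .
\end{gather*}
So $(l_i,l_j)\propto\delta_{ij}$, the current $L$ is conserved, and the quartic current is proportional to it on each torus. Therefore Eq. \eqref{closed} holds, with $e_2^\infty=2\kappa Kk^2$ and $e_4^\infty=\kappa K\lambda k^4/2$.

This field obeys $U=U^\dagger$. A mass term proportional to $m_\pi^2\,\mathrm{Tr}[U+U^\dagger-2]$ adds the traceless part of $U-U^\dagger$ to the Skyrme equations, so here its only effect is to shift $\Lambda$ by a constant. Thus Eq. \eqref{hex}, unlike Eq. \eqref{old}, remains exact for massive pions. It extends to $N>3$ by adding an identity block. In the rest of the paper the pions are massless.

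\section{The general solution}\label{s4}

For generic boundary data no constant profile solves the equations. A black hole exists nevertheless.

\medskip\noindent\textbf{Theorem 1.} \textit{Fix $N\geq2$, the couplings, the torus, the group $H$, the winding matrices and $V_\infty\in H$. For every $T>0$, $\Phi$, $P$ and $\Omega$ with $\ell|\Omega|<1$, there is a regular black hole with these data whose free energy is minimal among all regular black holes with the same data. Its exterior contains no closed causal curves.}
\medskip

Throughout the proof, $C$ and $c$ denote positive constants, and
\begin{equation}
r_T=\frac{4\pi T_0\ell^2}3\ ,\qquad\Delta W=W(r,u(r))-W(r,u_\infty)\ .
\end{equation}

\subsection{The free energy functional}

We first relax the equation $\sigma'=\sigma\mathcal K$ to an inequality, which survives weak limits. A \textit{configuration} is a triple $(Q,\sigma,u)$, with $Q$ real, subject to the following conditions.

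The function $\sigma$ is the right-continuous distribution function of a probability measure $d\sigma$ on $[r_T/2,\infty)$, with $\mathcal I\equiv\int r^3d\sigma<\infty$. We call $r_+$ the lowest point of its support, so that $\sigma=0$ for $r<r_+$. The profile $u$ belongs to the Sobolev space $H^1_{\rm loc}(r_+,\infty)$, tends to $u_\infty$, and satisfies
\begin{equation}
\int_r^s\mathcal K\,dr'\leq\ln\frac{\sigma(s)}{\sigma(r)}\qquad\text{for }r_+<r<s\ .\label{relax}
\end{equation}
In particular,
\begin{equation}
d\sigma\geq\sigma r|u'|^2dr\ .\label{dsig}
\end{equation}

On configurations we define
\begin{equation}
\mathcal G=\int m_0(r,Q)\,d\sigma+\int\sigma\,\Delta W\,dr-2\pi T_0r_+^2-2\Phi_0Q\ .\label{G1}
\end{equation}
Set $Y(r)=\int_{r_+}^r\sigma Z\,dr'$. Since $Z=\partial_rm_0-\Delta W$ and $r^3(1-\sigma)\to0$, an integration by parts gives
\begin{equation}
\mathcal G=\lim_{\rho\to\infty}\left[m_0(\rho,Q)-Y(\rho)\right]-2\pi T_0r_+^2-2\Phi_0Q\ .\label{G2}
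\end{equation}

A regular black hole has $4\pi T_0r_+=\sigma Z|_{r_+}\leq3r_+^2/\ell^2$, that is, $r_+\geq r_T$. Extending its $\sigma$ by zero, it defines a configuration, and Eq. \eqref{G2} then agrees with Eq. \eqref{G}. It is therefore enough to show that $\mathcal G$ attains its minimum and that every minimizer is a regular black hole with the prescribed $T$ and $\Phi$.

\subsection{Existence of a minimum}

The functions $e_2$ and $e_4$ are smooth and non-negative, so $\Delta W\geq-C\min(d,1)$ for $r\geq r_T/2$. We also have $d(r)\leq\int_r^\infty|u'|$. Using that $\sigma$ is non-decreasing, and then the Cauchy-Schwarz inequality with Eq. \eqref{dsig}, we get
\begin{equation}
\int_\rho^\infty\sigma d\,dr\leq\int_\rho^\infty\sigma r|u'|\,dr\leq\sqrt{\frac{\mathcal I}\rho}\ ,\qquad d(r)^2\leq\frac{\mathcal I}{3r^3\sigma(r)}\ .\label{tail}
\end{equation}
Jensen's inequality gives $\int r\,d\sigma\leq\mathcal I^{1/3}$ and $\int r^{-1}d\sigma\geq\mathcal I^{-1/3}$, and clearly $r_+^3\leq\mathcal I$. Hence
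\begin{equation}
\mathcal G\geq\frac{\mathcal I}{\ell^2}-2\pi T_0\,\mathcal I^{2/3}-C\,\mathcal I^{1/2}-(e_2^\infty+2\Phi_0^2)\,\mathcal I^{1/3}+\frac{Q^2}{2\,\mathcal I^{1/3}}\ .
\end{equation}
Thus $\mathcal G$ is bounded below. It is finite when $u=u_\infty$ and $\sigma$ is a step function. Along a minimizing sequence, $\mathcal I_n$ and $Q_n$ are bounded.

Passing to a subsequence, $Q_n\to Q$ and $d\sigma_n$ converges weakly to a probability measure $d\sigma$. Its third moment is at most $\liminf\mathcal I_n$, and its lowest point satisfies $r_+\geq\limsup r_{+,n}$.

For each $r>r_+$, the numbers $\sigma_n(r)$ are eventually bounded away from zero. By Eqs. \eqref{dsig} and \eqref{tail}, the $u_n$ then stay in a compact set on $[r,\infty)$ and are bounded in $H^1_{\rm loc}$. A diagonal subsequence converges to some $u$, locally uniformly and weakly in $H^1_{\rm loc}(r_+,\infty)$. Eq. \eqref{tail} shows that $u\to u_\infty$. Eq. \eqref{relax} passes to the limit because $\mathcal K$ is a positive quadratic form in $u'$ with continuous coefficients. So the limit is a configuration.

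It remains to check that each term of Eq. \eqref{G1} is lower semicontinuous along the sequence. For the first term this holds because $m_0$ is continuous and bounded below. For the second we use Fatou's lemma on bounded intervals, while by Eq. \eqref{tail} the region $r>\rho$ contributes at least $-C\rho^{-1/2}$, uniformly in $n$. For the third we use $r_+\geq\limsup r_{+,n}$, and the fourth converges. The limit is therefore a minimizer.

\subsection{Regularity of the minimum}

Let $(Q,\sigma,u)$ be any minimizer. We compare it with other configurations by means of Eq. \eqref{G2}.

\textit{The horizon is non-degenerate.} Setting $\sigma$ to zero below some $r>r_+$ changes $\mathcal G$ by $Y(r)-2\pi T_0(r^2-r_+^2)$, which cannot be negative. Together with $Z\leq3r^2/\ell^2$, this gives
\begin{equation}
2\pi T_0(r^2-r_+^2)\leq Y(r)\leq\sigma(r)\,\frac{r^3-r_+^3}{\ell^2}\ .\label{key}
\end{equation}
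In particular, $Y>0$ for $r>r_+$. Dividing by $r-r_+$ and letting $r\to r_+$, we find
\begin{equation}
\sigma(r_+)\,r_+\geq r_T\ .\label{rT}
\end{equation}
So the restriction $r_+\geq r_T/2$ is not saturated. Also $\int_{r_+}^\infty\mathcal K\,dr\leq-\ln\sigma(r_+)<\infty$, so $u$ is of class $H^1$, and hence continuous, up to $r_+$.

\textit{The constraint is saturated.} On $[r_+,\infty)$, write $\exp(-\int_r^\infty\mathcal K\,dr')=w\sigma$. By Eq. \eqref{relax}, $w$ is non-increasing and tends to $1$. Replacing $\sigma$ by $w\sigma$ gives another configuration, and changes $\mathcal G$ by
\begin{equation}
-\int_{r_+}^\infty(w-1)\,\sigma Z\,dr=-\int_{(r_+,\infty)}Y\,|dw|\ .
\end{equation}
Fubini's theorem applies here because $(w-1)\sigma|Z|\leq Cr^2(1-\sigma)$ is integrable. Since $Y>0$, minimality forces $w=1$. Thus Eq. \eqref{E1} holds, and we define $f=Y/(\sigma r)$.

\textit{The matter equations hold.} Now vary $u$ in a bounded part of $[r_+,\infty)$, keeping the constraint saturated. Then $\delta\sigma=-\sigma\int_r^\infty\delta\mathcal K\,dr'$, and
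\begin{equation}
\delta\mathcal G=\int_{r_+}^\infty\left(Y\delta\mathcal K+\sigma\,\delta W\right)dr\ .
\end{equation}
This yields Eq. \eqref{E2}. Since $u(r_+)$ is free, it also yields $\Pi(r_+)=0$. For $r>r_+$ the system is a non-singular ordinary differential equation, so the solution is smooth there.

\textit{The horizon is smooth.} With $s=r-r_+$, and in a chart around $u(r_+)$, we have
\begin{equation}
\frac Ys\,\frac{\partial\mathcal K}{\partial u'}=\frac1s\int_0^s\left(Y\frac{\partial\mathcal K}{\partial u}+\sigma\frac{\partial W}{\partial u}\right)ds'\ ,\qquad\frac Ys=\frac1s\int_0^s\sigma Z\,ds'\geq4\pi T_0r_+\ .\label{hor}
\end{equation}
Since $Y=\mathcal O(s)$ and $|\partial\mathcal K/\partial u|\leq C\mathcal K$ is integrable, $u'$ is bounded. The same formula then shows that $u'$ is continuous at $s=0$.

To iterate, note that if a function $h$ is of class $C^k$, then $s^{-1}\int_0^sh\,ds'$ is $C^k$ and $s^{-1}\int_0^ss'h\,ds'$ is $C^{k+1}$. If $u'$ is $C^k$, then $u$, $\sigma$ and $Y/s$ are $C^{k+1}$, and Eq. \eqref{hor} shows that $u'$ is $C^{k+1}$. By induction, the solution is smooth up to $r_+$.

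\textit{The temperature and the potential are the prescribed ones.} Eq. \eqref{key} gives $Y'(r_+)\geq4\pi T_0r_+$. Extending $\sigma$ and $u$ as constants down to $r_+-\eta$ changes $\mathcal G$ by $\eta\,[4\pi T_0r_+-Y'(r_+)]+\mathcal O(\eta^2)$, which gives the opposite inequality. The variation of $Q$ gives the last relation in Eq. \eqref{TPhi}.

\textit{The fall-off is correct.} At large $r$ we have $Y\sim r^3/\ell^2$. The first term on the right of Eq. \eqref{E2} is integrable, because $\int r^3\mathcal K\,dr\leq\mathcal I/\sigma(r_+)$. The second is bounded. Hence $\Pi=\mathcal O(r)$. Since $|\Pi|\geq c\,r^4|u'|$, we get $|u'|=\mathcal O(r^{-3})$.

Every minimizer is therefore a regular black hole with the prescribed data.

\subsection{Causality}

The identifications of the torus mix $\tau$ and $x^i$, so closed causal curves must still be excluded. Let $p=\sigma r^2f$, and consider the positive matrix $\mathcal C=\sigma^2f\gamma^{-1}/r^2$. Eq. \eqref{Ric} gives $(p\,\mathcal C'\mathcal C^{-1})'=2\sigma r^2(R^i{}_j-R^\tau{}_\tau\delta^i_j)$, and hence
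\begin{equation}
(p\,\mathcal C')'=p\,\mathcal C'\mathcal C^{-1}\mathcal C'+2\sigma^2p\left(R^{ij}-R^\tau{}_\tau\,g^{ij}\right).
\end{equation}
The last matrix is non-negative by the null energy condition, which the Skyrme and Maxwell fields obey. Since $p\,\mathcal C'$ vanishes at $r_+$, the matrix $\mathcal C$ is non-decreasing, and so $\mathcal C\leq(\gamma^\infty)^{-1}/\ell^2$.

From Eq. \eqref{boost}, $(1-\omega^2)\,t=\sqrt{1-\omega^2}\,\tau+\ell^2\Omega\cdot x$. Therefore
\begin{equation}
(1-\omega^2)^2\sigma^2f\,\nabla_\mu t\nabla^\mu t=-(1-\omega^2)+\ell^4\,\mathcal C^{ij}\Omega_i\Omega_j\leq-(1-\omega^2)^2\ .
\end{equation}
Thus $t$ is a time function in the exterior. This completes the proof of Theorem 1.

\section{Global stability in the grand-canonical ensemble}\label{s5}

We now take the boundary data of Eq. \eqref{old}, with $q\neq0$ and with $H$ the maximal embedding of $SU(2)$. We allow any $\lambda$, $\Phi$ and $P$. The \textit{exact solution} is Eq. \eqref{closed} with $e_2^\infty=2\nu q^2$ and $e_4^\infty=\lambda\nu q^4/4$. We call a regular black hole \textit{dominant} if it has the least free energy for its boundary data, $T$, $\Omega$, $\Phi$ and $P$. By Sec. \ref{s4}, the dominant black holes are precisely the minimizers of $\mathcal G$.

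Let $r_0$ be the extremal radius, that is, the root of Eq. \eqref{rstar} at $T_0=0$, and define
\begin{equation}
D=\frac{6r_0^2}{\ell^2}-2\nu q^2\ ,\qquad\mu=\frac{\lambda q^2}{2r_0^2}\ .
\end{equation}

\medskip\noindent\textbf{Theorem 2.} \textit{(i) The exact solution is the only dominant black hole whenever}
\begin{equation}
\frac{15\,r_T^2}{8\ell^2}>q^2+\frac{\lambda q^4}{4r_T^2}\ .\label{high}
\end{equation}
\textit{(ii) Suppose that}
\begin{equation}
(D+16\nu q^2)\left[(1+\mu)D-2\mu q^2\right]<64\,\nu q^4\ .\label{low}
\end{equation}
\textit{Then, for all sufficiently small $T>0$, the exact solution is not dominant, and every dominant black hole has $B\neq0$. The condition holds for $\Phi=P=0$, and hence for small $\Phi$ and $P$, if}
\begin{equation}
\kappa Ka_N+\frac{12\lambda}{\ell^2}<\frac{128}9\ .\label{simple}
\end{equation}
\textit{(iii) If $\lambda=\Phi=P=0$ and $\kappa Ka_N\geq18$, the exact solution is the only dominant black hole at every temperature.}
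\medskip

For the proof we rescale $x^2$ so that $\gamma^\infty_{ij}=\delta_{ij}$. Then $l_1=qV^{-1}T_2V$, $l_2=qT_3$ and $V_\infty=1$. We introduce variables $\psi\in[-\pi/2,\pi/2]$, $X$ and $\zeta$ through
\begin{equation*}
(l_1,l_2)=\nu q^2\sin\psi\ ,\qquad\gamma^{11}+\gamma^{22}=2\cosh\zeta\cosh X\ ,\qquad\gamma^{11}-\gamma^{22}=2\sinh\zeta\ ,\qquad\gamma^{12}=-\cosh\zeta\sinh X\ .
\end{equation*}
All three vanish at infinity. In these variables,
\begin{gather}
e_2=2\nu q^2\cosh\zeta\,(\cosh X-\sin\psi\sinh X)\geq2\nu q^2\cos\psi\ ,\qquad e_4=\frac{\lambda\nu q^4}4\cos^2\psi\ ,\label{e24}\\
r\mathcal K\geq\frac{r^2}4X'^2+\left(\nu r^2+\frac\lambda4e_2\right)\psi'^2\ .\label{Kb}
\end{gather}
Equality holds in Eq. \eqref{Kb} when $\zeta=0$ and $V=e^{-\psi T_1}$.

To obtain Eq. \eqref{Kb}, note that $\gamma$ contributes $(\zeta'^2+\cosh^2\zeta\,X'^2)/4$ to $|u'|^2$. Then split $l_r$ into a part normal to $l_1$ and $l_2$, which has norm $\sqrt\nu\,|\psi'|$, and a part in their plane. The two parts contribute orthogonally to $l_r$ and to $[l_r,l_i]$, and we drop the second. On the set where $l_1$ and $l_2$ are parallel, $\psi'=0$ almost everywhere.

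\subsection{High temperature}

Since $\sigma$ is non-decreasing, $\sigma d^2\leq2\int_r^\infty\sigma d\,|u'|\,dr'$. Integrating this and using the Cauchy-Schwarz inequality, we obtain the Hardy inequality
\begin{equation}
\int\sigma d^2\,dr\leq4\mathcal H\ ,\qquad\mathcal H\equiv\int\sigma\,(r-r_+)^2|u'|^2dr\ .\label{Hardy}
\end{equation}
Also $d^2\geq\nu\psi^2$, so Eq. \eqref{e24} gives
\begin{equation}
\Delta W\geq-\left(q^2+\frac{\lambda q^4}{4r^2}\right)d^2\ .\label{dW}
\end{equation}
Now write Eq. \eqref{G1} as
\begin{equation*}
\mathcal G=\int\mathcal G_0(r,Q)\,d\sigma+2\pi T_0\int(r^2-r_+^2)\,d\sigma+\int\sigma\,\Delta W\,dr\ .
\end{equation*}
The first term is at least $\mathcal G_*$. In the second we use Eq. \eqref{dsig} and the elementary bound $r(r^2-r_+^2)\geq5r_+(r-r_+)^2$. A minimizer has $r_+\geq r_T$ by Eq. \eqref{rT}, so it satisfies
\begin{equation}
0\geq\mathcal G-\mathcal G_*\geq\left(\frac{15\,r_T^2}{2\ell^2}-4q^2-\frac{\lambda q^4}{r_T^2}\right)\mathcal H\ .
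\end{equation}
Under Eq. \eqref{high} this forces $u'=0$, which proves (i).

\subsection{Low temperature and baryon charge}

Keep the values of $r_+$ and $Q$ of the exact solution. Take $\zeta=0$, a shear $\eta X(r)$ and $V=e^{-\eta\psi(r)T_1}$, with $X$ and $\psi$ of compact support, and saturate Eq. \eqref{relax}. Eqs. \eqref{closed} and \eqref{G1} give $\mathcal G=\mathcal G_*+\eta^2\mathcal G_2+\mathcal O(\eta^3)$, where
\begin{equation}
\mathcal G_2=\int_{r_*}^\infty\left\{f\left[\frac{r^2}4X'^2+\nu\left(r^2+\frac{\lambda q^2}2\right)\psi'^2\right]+\nu q^2(X^2-2X\psi)-\frac{\lambda\nu q^4}{4r^2}\psi^2\right\}dr\ .\label{Hess}
\end{equation}
Here $f$ is the exact lapse function. The term $X\psi$ mixes the pions with the shear of the torus, and it is present even in the NLSM.

At $T_0=0$ we have $r^2f=Ds^2+\mathcal O(s^3)$, with $s=r-r_0$. The infimum of $\int s^2h'^2ds/\int h^2ds$ over smooth $h$ of compact support in $(0,\infty)$ is the Hardy constant $1/4$. Take $(X,\psi)=(X_0,\psi_0)\,h(s/\epsilon)$, with $h$ nearly optimal and $\epsilon$ small. Then $\mathcal G_2/\int h(s/\epsilon)^2ds$ is as close as we wish to
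\begin{equation}
\left(\frac D{16}+\nu q^2\right)X_0^2-2\nu q^2X_0\psi_0+\frac\nu4\left[(1+\mu)D-2\mu q^2\right]\psi_0^2\ .
\end{equation}
Eq. \eqref{low} says that this quadratic form has negative determinant. This is a violation of the Breitenlohner-Freedman bound in the near-horizon AdS$_2$, the mechanism familiar from holographic superconductors \cite{BF}, \cite{HHH}.

We can thus fix profiles with $\mathcal G_2<0$ at $T_0=0$, supported away from $r_0$. By continuity, $\mathcal G_2<0$ for all small $T_0>0$. Hence $\min\mathcal G<\mathcal G_*$, and by Theorem 1 a regular black hole attains this lower value.

Next we compute the baryon charge. Since $l_1'=[l_1,l_r]$ and $l_2$ is constant, $\mathrm{Tr}(l_r[l_1,l_2])=-(\mathrm{Tr}[l_1l_2])'$. The rescaled torus has area $\mathcal A/\sqrt{1-\omega^2}$, so Eq. \eqref{Sk} gives
\begin{equation}
|B|=\frac{a_Nq^2\mathcal A}{16\pi^2\sqrt{1-\omega^2}}\,|\sin\psi(r_+)|\ .\label{B}
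\end{equation}

Suppose that a minimizer had $\psi(r_+)=0$. Replace $(X,\zeta,V)$ by $(|X|,0,e^{-|\psi|T_1})$, keeping $\sigma$ and $Q$. By Eqs. \eqref{e24} and \eqref{Kb}, neither $W$ nor $\mathcal K$ increases at any point. The result is again a minimizer, and hence a regular black hole. It has $X\geq0$, $\psi\geq0$ and $\psi(r_+)=0$, so $\psi'(r_+)\geq0$.

On the other hand, Eq. \eqref{hor} shows that $\psi'(r_+)$ is a positive multiple of $\partial_\psi W=-2\nu q^2\sinh X(r_+)$. Therefore $X(r_+)=0$, that is, $u(r_+)=u_\infty$. This is a critical point of $W$ for every $r$, so Eq. \eqref{hor} implies
\begin{equation*}
|u'(r)|\leq C\,(r-r_+)\sup_{[r_+,r]}|u'|\ .
\end{equation*}
It follows that $u$ is constant near the horizon, and then everywhere, by uniqueness for Eqs. \eqref{E1} and \eqref{E2}. This contradicts $\min\mathcal G<\mathcal G_*$. Hence $B\neq0$.

Finally, for $\Phi=P=0$, Eq. \eqref{rstar} gives $D=\nu q^2(2+\mu)$ and $\nu\mu(4+\mu)=3\lambda/\ell^2$. Eq. \eqref{low} becomes
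\begin{equation*}
(18+\mu)(b-2\mu)<64\ ,\qquad b\equiv\nu(1+\mu)(2+\mu)\leq2\nu+\frac{3\lambda}{\ell^2}\ .
\end{equation*}
Under Eq. \eqref{simple} we have $b<32/9$. The left-hand side then equals $18b-\mu(36-b+2\mu)\leq18b<64$. This proves (ii).

The least free energy equals the analytic function $\mathcal G_*(T)$ at high temperature and differs from it at low temperature. It is therefore not analytic in $T$, and there is a phase transition. The reflection $(X,\psi)\to(-X,-\psi)$ shows that both signs of $B$ occur among the dominant black holes.

\subsection{Large flavor number}

Let $\lambda=\Phi=P=0$ and $\nu\geq9/4$. A minimizer has $Q=0$, and $3r_0^2/\ell^2=2\nu q^2$.

We first bound its mass with a superpotential, in the spirit of Ref. \cite{BT}. Let $\chi=r_0\cos^{3/2}\psi$. By Eq. \eqref{e24},
\begin{equation}
\chi^2+\frac{(\partial_\psi\chi)^2}\nu=r_0^2\cos\psi\left(\cos^2\psi+\frac9{4\nu}\sin^2\psi\right)\leq\frac{\ell^2e_2}3\ .\label{sup}
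\end{equation}
Define $\mathcal W=(r-\chi)^2(r+2\chi)/\ell^2$ where $r>\chi$, and $\mathcal W=0$ elsewhere. Where $r>\chi$, we use $\mathcal K\geq\nu r\psi'^2$ and complete the square in $\psi'$ to get
\begin{equation}
\frac{\ell^2(\sigma\mathcal W)'}\sigma\geq3(r^2-\chi^2)-\frac{9\chi^2(\partial_\psi\chi)^2}{\nu r(r+2\chi)}\geq3r^2-\ell^2e_2=\ell^2Z\ .
\end{equation}
Where $r\leq\chi$, Eq. \eqref{sup} gives $Z\leq0$. Thus $(\sigma\mathcal W)'\geq Y'$ almost everywhere, and so $Y\leq\sigma\mathcal W$. Letting $r\to\infty$, we find $m\geq m_0(r_0,0)$.

If $r_+\leq r_0$, this would give $\mathcal G\geq\mathcal G_0(r_0,0)>\mathcal G_*$, which is impossible for a minimizer. So $r_+>r_0$, and then $m_0(r,0)-m_0(r_+,0)\geq3r_+(r-r_+)^2/\ell^2$ for $r\geq r_+$. Eqs. \eqref{dsig}, \eqref{G1}, \eqref{Hardy} and \eqref{dW} yield
\begin{equation}
\mathcal G_*\geq\mathcal G\geq\mathcal G_0(r_+,0)+\left(\frac{3r_+^2}{\ell^2}-4q^2\right)\mathcal H\geq\mathcal G_*+(2\nu-4)\,q^2\,\mathcal H\ .
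\end{equation}
Hence $u'=0$, which proves (iii).

\section{Conclusions}\label{s6}

We have shown that the Einstein-Maxwell $SU(N)$-Skyrme model has regular charged and rotating toroidal black holes for all homogeneous pionic boundary data and throughout the grand-canonical ensemble. In particular, the angular velocity is no longer tied to the winding numbers. The solution of Ref. \cite{HLRV} is a constant-profile member of this family. So is the three-flavor solution in Eq. \eqref{hex}, which also admits a pion mass.

Within the embedded $SU(2)$ sector, the solution of Ref. \cite{HLRV} dominates at high temperature for all couplings and charges. When Eq. \eqref{low} holds, it gives way at low temperature to a black hole that carries the baryon charge in Eq. \eqref{B}. In the uncharged NLSM, a large enough number of flavors removes this transition.

These results have definite limits. The black holes with a radial profile are obtained from a variational principle and not in closed form, and we have not proved their uniqueness. Like the solution of Ref. \cite{HLRV}, they are locally static. Dominance refers to black holes of the form in Eqs. \eqref{U} and \eqref{g}, so inhomogeneous solutions and horizonless solitons are not included in the comparison. The order of the transition, the NLSM range $128/9\leq\kappa Ka_N<18$, and dynamical stability remain open.

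\end{document}
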